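\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\stau}{\tilde{\tau}}
\newcommand{\snu}{\tilde{\nu}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\MeV}{\,{\rm MeV}}

\begin{document}
\begin{titlepage}
\noindent Claude. Autonomous unpublished manuscript
\vspace*{2cm}
\begin{center}
{\Large \bf New Bounds on Stau Masses and Higgs Decays to Staus in the R Parity Violating MSSM}
\end{center}
\vskip 0.3in

\begin{abstract}
A stau that decays to two jets and is decoupled from the $Z$ escapes both the $Z$ width bound and the dedicated LEP searches. Carpenter, Kaplan and Rhee found that it need only be heavier than 11 GeV, or conservatively 28 GeV. We raise this limit to 65 GeV for every mixing angle, provided the decay is prompt, the Higgs sector is in the decoupling limit and the sneutrinos are heavier than 100 GeV. The Higgs then cannot decay to such staus. The limit follows from published data and two inequalities. The first shows that, whatever its mixing, a stau gives more signal at LEP2 than a pair of neutral Higgs bosons produced at full strength. The second, valid for arbitrary flavor mixing and phases, shows that a light stau cannot be hidden from both the $Z$ and the Higgs. With no assumption on the Higgs sector or the sneutrinos we still exclude 8--20 GeV and 32--65 GeV. For $\tan\beta\geq2$, the mixing angles of the original window are excluded however the stau decays.
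\end{abstract}
\end{titlepage}

\section{Introduction}

Most limits on supersymmetry rely on missing energy or on hard leptons. When R parity is violated both may be absent, and a weakly produced superpartner that decays to jets is then very hard to see at a hadron collider. For such a particle the useful data still come from $e^+e^-$ machines, and any gap they left may remain open today.

Carpenter, Kaplan and Rhee (CKR) pointed out several such gaps in the minimal supersymmetric standard model (MSSM) \cite{CKR}. The most striking concerns a stau that is the lightest superpartner (LSP) and decays to two quarks. The LEP2 searches for this decay begin at 40 or 45 GeV \cite{ALEPHrpv,OPALrpv}. Lighter staus were left to the $Z$ width, but left-right mixing can switch off the coupling to the $Z$. Adapting Janot's fit to the total hadronic cross section \cite{Janot}, CKR obtained a limit of only 11 GeV. They adopted
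\be
28\GeV<m<45\GeV,\qquad 0.6<\sin\theta<0.7
\label{window}
\ee
as a viable window, where $m$ is the stau mass and $\sin^2\theta$ its left-handed fraction.

The discovery of the Higgs has made the Higgs mass bounds of \cite{CKR} obsolete, but to our knowledge the limit on this stau has not been improved. A 2026 survey finds no LHC constraint on directly produced slepton LSPs that decay through $LQD$ operators \cite{ABC}. The $Z$ width bound of 40 GeV usually quoted for sleptons \cite{JL} fails for a mixed stau. Batell, Wagner and Wang combined $Z$ and Higgs decays to constrain a light sbottom, and located the mixing angle at which its Higgs coupling vanishes \cite{BWW}. Han, Liu and Su imposed both constraints in a scan with conserved R parity, and found allowed staus of 32--45 GeV with left-handed fraction below about 0.25 \cite{HLS}. Thus the two widths alone do not remove light staus.

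In this paper we show that four-jet searches made for other particles do remove them. For a prompt decay to two quarks we find
\be
m>65\GeV
\label{main}
\ee
at 95 percent confidence, for any mixing. Over most of the range we use only the electric charge of the stau. Between 20 and 32 GeV we also use the Higgs width, and assume the decoupling limit and sneutrinos above 100 GeV. For lighter sneutrinos a small region remains, which we describe but do not exclude. We run no simulation. Efficiencies and event counts are taken from the experiments and are interpolated between the masses at which they were published.

Section 2 specifies the decay. Section 3 derives the two inequalities. Section 4 applies them to the data, and section 5 concludes. Initial state radiation is treated in the appendix.

\section{R parity violation}

As in \cite{CKR} we turn on one coupling at a time, here
\be
W\supset\lambda'_{3jk}L_3Q_jD^c_k,\qquad j=1,2,\quad k=1,2,3.
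\ee
We neglect bilinear R parity violation, so the sleptons do not mix with the Higgs fields. The stau decays to an up-type and a down-type quark through its left-handed component. Neglecting quark masses,
\be
\Gamma=\frac{3\lambda'^2\sin^2\theta}{16\pi}\,m,\qquad
c\tau\simeq1\,\mu{\rm m}\left(\frac{10^{-5}}{\lambda'\sin\theta}\right)^2\frac{30\GeV}{m}.
\ee
The stau is therefore prompt and narrow for $10^{-5}\lesssim\lambda'\sin\theta\lesssim10^{-1}$. When we use collider searches we assume that this decay dominates. We also assume that the light state has no appreciable selectron component, so that it is produced only through the photon and the $Z$. Everything below applies equally to a smuon decaying through $\lambda'_{2jk}$.

Our inputs are $m_Z=91.19$ GeV, $m_h=125.1$ GeV, $v=246.2$ GeV, $s_W^2=0.2315$ and $\alpha=1/129$. The stau velocity is $w(s)=(1-4m^2/s)^{1/2}$, and we write $w_Z=w(m_Z^2)$ and $w_h=w(m_h^2)$.

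\section{Scalars}

\subsection{Topology and General Constraints}

Let $p=\sin^2\theta$ be the weak doublet fraction of the light state. Its coupling to the $Z$ is proportional to $g_Z=s_W^2-p/2$, and
\be
\Gamma(Z\to\stau\stau^*)=\Gamma_0\,(2s_W^2-p)^2\,w_Z^3,\qquad
\Gamma_0=\frac{\alpha m_Z}{48s_W^2c_W^2}=83\MeV.
\label{Zwidth}
\ee
This vanishes at $p=0.463$, inside the window (\ref{window}).

At a general energy the Born cross section is
\be
\frac{d\sigma}{d\cos\vartheta}=\frac{\pi\alpha^2}{4s}\,w^3F\sin^2\vartheta,\qquad
F=\frac12\left(|1+g_Ly|^2+|1+g_Ry|^2\right).
\label{born}
\ee
Here $g_L=s_W^2-\frac12$ and $g_R=s_W^2$ are the electron couplings, and
\be
y=\frac{g_Z\,\chi}{s_W^2c_W^2},\qquad \chi=\frac{s}{s-m_Z^2+im_Z\Gamma_Z}.
\ee
It is familiar that photon exchange cannot be tuned away \cite{CKR,Janot}. Nor can it be cancelled by the $Z$, because the two electron helicities interfere with opposite signs. To make this precise, note that
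\be
g_R(1+g_Ly)-g_L(1+g_Ry)=\tfrac12
\ee
for any complex $y$. The Cauchy--Schwarz inequality gives $\frac14\leq2F(g_L^2+g_R^2)$. Since $8(g_L^2+g_R^2)=1+(1-4s_W^2)^2$, we have
\be
F\geq\frac{1}{1+(1-4s_W^2)^2}=0.9945
\label{floor}
\ee
at every energy and for every mixing.

Now consider $e^+e^-\to h^0A^0$ in a two doublet model, with both masses equal to $m$ and the $Zh^0A^0$ coupling at its maximum. We call this the reference process. Its cross section $\sigma_{\rm ref}$ is given by (\ref{born}) with the photon term removed and $|g_Z|=\frac12$, so that
\be
F_{\rm ref}=\frac{1+(1-4s_W^2)^2}{64s_W^4c_W^4}\,|\chi|^2=0.4964\,|\chi|^2.
\ee
Dividing (\ref{floor}) by this gives our first inequality,
\be
\sigma(e^+e^-\to\stau\stau^*)\;\geq\;2\left(1-\frac{m_Z^2}{s}\right)^2\sigma_{\rm ref}.
\label{ratio}
\ee
The coefficient exceeds one above $\sqrt s=169$ GeV. It is 1.20 at 191.6 GeV and 1.29 at 206 GeV.

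The two processes also have the same topology. Each gives two color singlet scalars of mass $m$, distributed as $\sin^2\vartheta$, and each scalar decays isotropically to a quark and an antiquark. The four quark momenta therefore have identical distributions and identical color connections. The dijets carry charge in one case only. However (\ref{born}) is symmetric under exchange of the two charges, so a charge-signed production angle, of the kind used to reject $W$ pairs, is distributed in the same way for both. A flavor independent search for the reference process is thus also a search for staus.

\subsection{Coupling to the Higgs}

We work at tree level in the decoupling limit, with $\tan\beta\geq1$, and define $C=-\cos2\beta$, so that $0\leq C<1$. The soft masses $m_L^2,m_E^2$ and the left-right mixing $X$ are arbitrary $3\times3$ matrices, the first two Hermitian. Let $m_\ell$ be the lepton mass matrix and set $\phi=1+h/v$. The charged slepton mass matrix is
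\be
M^2(\phi)=\begin{pmatrix}m_L^2+D_L\phi^2&X\phi\\X^\dagger\phi&m_E^2+D_R\phi^2\end{pmatrix},
\qquad D_R=Cs_W^2m_Z^2+m_\ell^\dagger m_\ell.
\ee
We will not need the form of $D_L$. The sneutrino mass matrix is $M_{\snu}^2=m_L^2-\frac12Cm_Z^2$.

Let $u=(u_L,u_R)$ be a normalized eigenvector of $M^2(1)$ with eigenvalue $m^2$, so that $p=u_L^\dagger u_L$. Its coupling ${\cal L}\supset-g_h\,h\,\stau^*\stau$ is
\be
vg_h=u^\dagger\frac{dM^2}{d\phi}u
=2u_L^\dagger D_Lu_L+2u_R^\dagger D_Ru_R+2\,{\rm Re}\,u_L^\dagger Xu_R.
\ee
The upper row of the eigenvalue equation, multiplied by $u_L^\dagger$, reads
\be
u_L^\dagger Xu_R=-u_L^\dagger(m_L^2+D_L-m^2)u_L.
\ee
Substituting this removes both $X$ and $D_L$. Trading $m_L^2$ for $M_{\snu}^2$ leaves the sum rule
\be
-vg_h=2u_L^\dagger(M_{\snu}^2-m^2)u_L+Cm_Z^2\left[(1+2s_W^2)p-2s_W^2\right]-2|m_\ell u_R|^2.
\ee
If $m_{\snu}$ is the lightest sneutrino mass, it follows that
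\be
-vg_h\;\geq\;2p\,(m_{\snu}^2-m^2)+Cm_Z^2\left[(1+2s_W^2)p-2s_W^2\right]-2m_\tau^2.
\label{sumrule}
\ee
This is our second inequality. Eliminating $X$ in favor of physical masses was done for a real $2\times2$ sbottom matrix in \cite{BWW}. The form (\ref{sumrule}) holds for any flavor structure and phases, and involves only one other superpartner mass.

The Higgs partial width is
\be
\Gamma(h\to\stau\stau^*)=\frac{g_h^2\,w_h}{16\pi m_h}
=1\MeV\times w_h\left(\frac{vg_h}{618\GeV^2}\right)^2.
\label{hwidth}
\ee
We require this to be below 1 MeV, which is generous. The standard model width is 4.1 MeV, so such a decay would dilute every signal strength to 0.80. ATLAS measures $1.05\pm0.06$, and limits undetected decays to 12 percent even when the loop induced couplings are left free \cite{ATLAS}.

Combining (\ref{sumrule}) and (\ref{hwidth}), for $m_{\snu}>m$,
\be
p\leq\frac{G+2s_W^2Cm_Z^2}{2(m_{\snu}^2-m^2)+(1+2s_W^2)Cm_Z^2},\qquad
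G=\frac{618\GeV^2}{\sqrt{w_h}}+2m_\tau^2.
\ee
The right side is a weighted mean of $G/[2(m_{\snu}^2-m^2)]$ and $2s_W^2/(1+2s_W^2)=0.316$. For $m\leq45$ GeV and $m_{\snu}\geq62.5$ GeV the first of these is below 0.20, so the mean increases with $C$. Setting $C=1$, with masses in GeV,
\be
p\;\leq\;p_{\rm max}=\frac{3857+618/\sqrt{w_h}}{12166+2(m_{\snu}^2-m^2)}.
\label{pmax}
\ee
This increases with $m$ and decreases with $m_{\snu}$. It never exceeds 0.29 in the stated range, in line with the scan of \cite{HLS}. The Higgs width therefore keeps the stau away from $p=0.463$, and (\ref{Zwidth}) becomes a \emph{lower} bound on the rate of $Z\to\stau\stau^*$.

For $\tan\beta\geq2$ the condition $m_{\snu}\geq62.5$ GeV is automatic. Each sneutrino has $vg_h=-Cm_Z^2$, so by (\ref{hwidth}) the Higgs decays to it with width $181\,C^2$ MeV times its velocity. With $C\geq0.6$ the velocity must be below 0.016, which gives $m_{\snu}>62.5$ GeV.

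\section{Stau LSP}

We first dispose of the window (\ref{window}), in which $p\geq0.36$ and $m\leq45$ GeV. For $\tan\beta\geq2$, equation (\ref{sumrule}) gives $-vg_h\geq(1354+318-6)\GeV^2$. Since $w_h\geq0.694$,
\be
\Gamma(h\to\stau\stau^*)>5\MeV,
\ee
rising to 14 MeV at $m=30$ GeV. The Higgs width would be more than doubled, so these mixing angles are excluded however the stau decays.

This is not yet a mass limit, because at smaller $p$ the coupling $g_h$ passes through zero. We now allow any mixing and take three mass ranges in turn.

\subsection{Masses below 20 GeV}

VENUS searched at TRISTAN for pair produced scalars of unit charge decaying to two fermions, including the fully hadronic channel. It excluded 8.0--20.0 GeV regardless of the decay mode \cite{VENUS}. At these energies production is essentially electromagnetic. Even for a pure doublet, (\ref{born}) gives $F=1.03$ at 58 GeV and $F=1.08$ at the top energy of 64 GeV. By (\ref{floor}) no mixing can bring the stau more than 0.6 percent below the photon rate. The exclusion therefore carries over, up to a shift of the endpoint by a fraction of a GeV. This search was not used in \cite{CKR}, and it overlaps the 11 GeV limit found there.

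\subsection{Masses from 15 to 31.7 GeV}

Using 1.7 million hadronic $Z$ decays, DELPHI set a limit on any pair produced heavy scalar that decays to two jets, and applied it both to neutral Higgs bosons and to diquarks \cite{DELPHI94}. The $E_6$ diquark $D$, a color triplet weak singlet of charge $\frac13$, is excluded at 95 percent confidence for $15<m<31.7$ GeV \cite{DELPHI94,PDG}. Throughout this range the limit on the partial width must therefore lie below
\be
\Gamma(Z\to DD^*)=3\,\Gamma_0\left(\tfrac23s_W^2\right)^2w_Z^3.
\ee
A stau of the same mass is excluded if
\be
R\equiv\frac{\Gamma(Z\to\stau\stau^*)}{\Gamma(Z\to DD^*)}=3\left(1-\frac{p}{2s_W^2}\right)^2\geq1,
\ee
which holds for $p\leq0.1957$.

Taken alone this search says nothing about a stau decoupled from the $Z$. That is just the case which (\ref{pmax}) forbids. The weakest bound is at $m=31.7$ GeV, where $w_h=0.862$. For $m_{\snu}\geq100$ GeV,
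\be
p\leq\frac{4523}{30156}=0.150,\qquad R\geq1.37.
\label{margin}
\ee
The whole range is excluded.

In fact $R\geq1$ requires only $m_{\snu}\geq81$ GeV. We quote 100 GeV to leave a margin. The factor 1.37 can absorb a QCD correction to the diquark rate, or a difference in efficiency between colored and colorless scalars. Alternatively it can absorb a correction to $vg_h$ of $1300\GeV^2$, a third of the term $2s_W^2m_Z^2$, from loops or from imperfect decoupling. The margin grows with the sneutrino mass, reaching $R\geq2.3$ at 200 GeV.

\subsection{Masses from 31.7 to 65 GeV}

OPAL searched for the reference process in four-jet events, without flavor tagging, for masses down to 30 GeV \cite{OPALhA}. It found no excess in its scan over test masses, and quotes a reach of about 130 GeV in the sum of the two masses at full strength. We use the 425 pb$^{-1}$ taken between 191.6 and 209 GeV.

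Initial state radiation needs some care. The reference process can return to the $Z$ pole, while a decoupled stau cannot. OPAL removes these events by requiring an effective energy $\sqrt{s'}\geq0.8\sqrt s$. In the appendix we average (\ref{ratio}) over the remaining range, for any acceptance that does not grow with the radiated energy, and find
\be
N_{\stau}\geq1.14\,N_{\rm ref}
\label{yield}
\ee
for the numbers of selected events. We replace 1.14 by 1, to allow for migration across the $s'$ cut and for photon emission from the staus.

Our signal is then $S=425\,{\rm pb}^{-1}\times\epsilon\,\sigma_{\rm tot}$. Here $\sigma_{\rm tot}$ is the reference cross section including radiation, given in (\ref{stot}). For $\epsilon$ we take the smallest of the efficiencies OPAL lists for its three quark samples. With $n$ events observed on a background $B\pm\delta B$, we use the $CL_s$ prescription \cite{Read} in the Gaussian approximation,
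\be
CL_s=\Phi\!\left(\frac{n-B-S}{\sqrt{B+S+\delta B^2+\delta S^2}}\right)\Big/\;
\Phi\!\left(\frac{n-B}{\sqrt{B+\delta B^2}}\right).
\ee
Here $\Phi$ is the normal distribution function and $\delta S=0.1\,S$. A mass is excluded if $CL_s<0.05$. Table 1 shows that every tabulated mass from 40 to 70 GeV is excluded, while 30 GeV is not.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
$m$ (GeV)&$\sigma_{\rm ref}$ (pb)&$\sigma_{\rm tot}$ (pb)&$\epsilon$ (\%)&$S$&$B$&$n$&$CL_s$\\
\hline
30&0.412&1.48&1.0&6.3&$33.1\pm3.1$&20&0.13\\
40&0.366&0.616&19.1&50.0&$44.6\pm4.2$&32&$<10^{-5}$\\
50&0.310&0.279&39.6&46.9&$50.3\pm4.7$&54&0.0002\\
60&0.245&0.221&37.5&35.2&$58.2\pm5.5$&61&0.004\\
70&0.176&0.159&31.5&21.2&$59.1\pm5.6$&57&0.04\\
\hline\hline
\end{tabular}
\caption{Minimum stau signal in the OPAL search. The values of $\epsilon$, $B$ and $n$ are the equal mass entries of Table 3 of \cite{OPALhA}.}
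\end{center}
\end{table}

Between these masses we interpolate linearly, as OPAL does for its signal and background. For the signal we interpolate either $S$ or $\epsilon$, whichever gives fewer events. The observed count depends on the test mass and is tabulated only on the grid, so interpolating it is an approximation. Table 2 shows how far the count could rise without undoing the exclusion. At 31.7 GeV we enlarge $\delta S$ to $0.25\,S$, since the efficiency at 30 GeV is poorly known, and find $CL_s=0.03$. To spoil this, the count would have to climb from 20 to 29 within 1.7 GeV. At the upper end we stop at 65 GeV, the reach quoted by OPAL.

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|c|c|c|c|c}
$m$ (GeV)&31.7&35&45&55&65\\
\hline
$S$&13.7&28&39&41&28\\
Interpolated $n$&22&26&43&58&59\\
Largest $n$ giving exclusion&28&51&68&75&66\\
\hline\hline
\end{tabular}
\caption{The OPAL exclusion between the tabulated masses.}
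\end{center}
\end{table}

Nothing in this subsection uses supersymmetry or the Higgs. The exclusion applies to any colorless scalar of unit charge that is produced through its gauge couplings and decays promptly to two quarks. Together the three ranges cover 8--65 GeV. Lower masses were excluded in \cite{CKR}, and (\ref{main}) follows.

\section{Conclusions}

Our results are collected in Table 3. In the decoupling limit, with sneutrinos above 100 GeV, the limit on a stau that decays promptly to two jets rises from 11 GeV to 65 GeV for every mixing angle. This is above $m_h/2$, so the channel $h\to\stau\stau^*\to4q$ proposed in \cite{CKR} is kinematically closed.

\begin{table}[ht]
\begin{center}
\begin{tabular}{c|c|c|c|c}
Excluded (GeV)&Mixing&Decay&Further assumption&Data\\
\hline
8--20&any&$q\bar q'$&none&VENUS\\
15--31.7&any&$q\bar q'$&$m_{\snu}>100$ GeV&DELPHI, Higgs\\
31.7--65&any&$q\bar q'$&none&OPAL\\
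below 45&$\sin\theta\geq0.6$&any&$\tan\beta\geq2$&Higgs\\
\hline\hline
\end{tabular}
\caption{Excluded stau masses. Rows that use Higgs data assume the decoupling limit.}
\end{center}
\end{table}

If a light sneutrino is allowed, our argument leaves one region open. For $\tan\beta\geq2$, keeping the margin of (\ref{margin}), it lies within
\be
20\GeV\lesssim m<31.7\GeV,\quad 0.15<p<0.26,\quad 62.5\GeV<m_{\snu}<100\GeV.
\ee
There (\ref{Zwidth}) and (\ref{pmax}) predict $\Gamma(Z\to\stau\stau^*)>1.3$ MeV, which a future $Z$ factory would easily see. Existing data may already suffice. DELPHI's flavor independent search at LEP2 has a selection for two bosons lighter than 30 GeV \cite{DELPHI05}, to which (\ref{ratio}) also applies, but we have not extracted a limit from it.

For long lived staus, and for staus with four body decays, only the Higgs bounds of section 3.2 and the last row of Table 3 apply. We have not addressed the sbottom and gaugino windows of \cite{CKR}.

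\section{Appendix}

Write $s'=(1-x)s$. To first order in hard emission, with soft photons resummed, the distribution of $x$ is \cite{KF}
\be
H(x)=b\,x^{b-1}\left(1+\tfrac34b\right)\left(1-x+\tfrac12x^2\right),\quad
b=\frac{2\alpha(0)}{\pi}\left(\ln\frac{s}{m_e^2}-1\right)=0.115.
\ee
The OPAL cut is $x\leq x_1=0.36$. Let $A(x)$ be the acceptance. By section 3.1 it is the same for staus and for the reference process. We take it to be non-increasing in $x$, as expected of a selection that fits four jets to the full collision energy.

For $x\leq x_1$ the $Z$ width is negligible, and $\sigma_{\rm ref}(s')\propto w^3\chi^2/(1-x)$. Equation (\ref{ratio}) then gives
\be
\frac{N_{\stau}}{N_{\rm ref}}\geq\frac{2}{\langle\chi^2\rangle},
\ee
where the average is over $0\leq x\leq x_1$ with weight $HAw^3/(1-x)$. With $z=m_Z^2/s$ we have $\chi=1+z/(1-x-z)$, so $\chi^2$ is increasing and convex in $x$. Since $Aw^3$ is non-increasing, dropping it from the weight can only raise $\langle\chi^2\rangle$. The remaining weight is proportional to
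\be
x^{b-1}\left[1+\frac{x^2}{2(1-x)}\right].
\ee
The bracket lies between 1 and 1.102, so $\langle x\rangle/x_1\leq1.102\,b/(1+b)<0.114$. By convexity,
\be
\langle\chi^2\rangle\leq0.886\,\chi^2(0)+0.114\,\chi^2(x_1).
\ee
This is largest at the lowest energy, 191.6 GeV, where $\chi^2(0)=1.671$ and $\chi^2(x_1)=2.396$. Hence $\langle\chi^2\rangle\leq1.754$, which gives (\ref{yield}). With no assumption on the shape of $A$ the ratio is still at least $2/2.396=0.83$.

OPAL's efficiencies refer to samples generated with HZHA \cite{HZHA}, which includes initial state radiation. They must therefore multiply the cross section integrated over all $x$. We evaluate it at the luminosity weighted energy, 201.6 GeV, where $\sigma_{\rm ref}=0.473\,w^3$ pb, and we keep only two contributions.

The first is from $x\leq x_1$. The intervals with endpoints $0$, $0.1$, $0.2$ and $0.36$ carry weights $\int H\,dx=0.825$, $0.060$ and $0.048$. The ratio $\sigma_{\rm ref}(s')/\sigma_{\rm ref}(s)$ is smallest for our heaviest mass, 70 GeV, where it is at least 0.99, 0.95 and 0.70 on the three intervals. This contribution thus exceeds $0.9\,\sigma_{\rm ref}(s)$.

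The second is the return to the $Z$, present for $2m<m_Z$. In the narrow width approximation it is
\be
\frac{H(1-z)}{s}\,\frac{12\pi^2\,\Gamma_{ee}\,\Gamma_0\,w_Z^3}{m_Z\Gamma_Z}=2.6\,w_Z^3\ {\rm pb}.
\ee
We have used $\Gamma_{ee}=84.0$ MeV, $\Gamma_Z=2.495$ GeV and the first order value $H(1-z)=0.075$, which is slightly below the resummed one. Table 1 uses the sum
\be
\sigma_{\rm tot}=0.9\,\sigma_{\rm ref}+2.6\,w_Z^3\ {\rm pb},
\label{stot}
\ee
with the last term omitted for $2m>m_Z$. That term is needed only near the lower edge of the OPAL range. Without it the entry at 40 GeV would still be $S=27$, with $CL_s<10^{-3}$.

\end{document}
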